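\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\paa}{\partial}
\newcommand{\nnn}{\nabla}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Potentials by base exchange]
{Potentials of a Frobenius like structure\\ by base exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hertling and Varchenko showed that every Frobenius like structure has
local potentials of the first and second kind. Their proof rests on
Edmonds' matroid partition theorem.

This paper gives a short and self-contained proof in the same
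generality. The equations for the potential of the second kind are
integrated once with the Poincar\'e lemma. The compatibility of the
resulting equations follows by exchanging one element in one base at
a time.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

\noindent
The multiplication on a Frobenius manifold is encoded locally in the
third derivatives of one function. All third derivatives of this
function are prescribed, so it is found by applying the Poincar\'e
lemma three times. Families of arrangements lead to a similar problem
in which only some derivatives of a certain order are prescribed, and
a matroid says which ones. Hertling and Varchenko \cite{HV2} formulated
this problem axiomatically and solved it. The aim here is a simpler
solution.

The data are the following. Let $J=\{1,\dots,n\}$, and let
$M\subset\C^n$ be open, with coordinates $z_i$ and vector fields
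$\paa_i=\paa/\paa z_i$ for $i\in J$. Let $K\to M$ be a holomorphic
vector bundle, $\nnn^K$ a flat holomorphic connection on it, and
$\zeta$ a holomorphic section without zeros. Let $C$ be a Higgs field
on $K$. It amounts to commuting holomorphic endomorphisms
$C_i=C_{\paa_i}$ of $K$. It is assumed that $\nnn^K(C)=0$, that is,
\begin{equation}\label{1.1}
\nnn^K_{\paa_l}(C_i)=\nnn^K_{\paa_i}(C_l)\qquad\text{for }i,l\in J.
\end{equation}
For $I\subset J$ put $\paa_I=\prod_{i\in I}\paa_i$ and
$C_I=\prod_{i\in I}C_i$. Matroids and their bases are recalled in
definition \ref{t2.1}.

\begin{definition}\label{t1.1} \cite[Definition 1.1]{HV2}
Let $n,k,m\in\Z_{>0}$ with $n\geq k$.

(a) The data above, an $\OO_M$-multilinear form $S:\OO(K)^m\to\OO_M$
and a matroid $(J,F)$ of rank $k$ make up a {\it Frobenius like
structure of order $(n,k,m)$} if three conditions hold. The form $S$ is
$\nnn^K$-flat. The section $C_I\zeta$ is $\nnn^K$-flat for each base
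$I$. And for all $i\in J$, $j\in\{1,\dots,m\}$ and local sections
$s_1,\dots,s_m$,
\begin{equation}\label{1.2}
S(s_1,\dots,C_is_j,\dots,s_m)=S(C_is_1,s_2,\dots,s_m).
\end{equation}

(b) Holomorphic functions $Q$ and $L$ are called {\it potentials of
the first} and {\it of the second kind}, respectively, if for all bases
$I_1,\dots,I_m$ and all $i\in J$
\begin{align}
\paa_{I_1}\cdots\paa_{I_m}Q&=S(C_{I_1}\zeta,\dots,C_{I_m}\zeta),
\label{1.3}\\
\paa_i\paa_{I_1}\cdots\paa_{I_m}L&=S(C_iC_{I_1}\zeta,\dots,C_{I_m}\zeta).
\label{1.4}
\end{align}
\end{definition}

\begin{theorem}\label{t1.2}
A Frobenius like structure of any order $(n,k,m)$ has potentials of
the first and second kind on every open polydisc $D\subset M$, and so
near every point of $M$.
\end{theorem}

This is \cite[Theorem 1.2]{HV2}, with the neighborhood made explicit.
The potentials were introduced by Varchenko \cite{V}, who constructed
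them for generic arrangements. Prudhom and Varchenko \cite{PV} gave
formulas for families of arrangements which need not be generic.
The abstract theorem was proved in \cite{HV1} for matroids of vectors
and in \cite{HV2} for all matroids.

Both of these proofs compare multi-indices of size $mk+1$, which
consist of $m$ bases and one extra element, as on the left of
\eqref{1.4}. They have to determine which elements of a given
multi-index can be the extra one. In \cite{HV2} this takes Edmonds'
matroid partition theorem \cite{E} and a study of the sets for which
Edmonds' inequality is an equality. An alternative for pairs of
multi-indices and an induction with two cases follow.

None of these steps is needed below. One integration removes the extra
element, and what remains is to compare two sums of $m$ bases. For this
we fix a decomposition of each sum and measure the distance between the
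decompositions, not between the sums. An ordinary base exchange then
always lowers the distance.

The formula for $Q$, the use of a power series for $L$ and the
calculation \eqref{4.3} are taken from \cite{HV2}. The idea of
exchanging within one summand and measuring distances summand by
summand appears in the proof by Conca and Herzog that products of
polymatroidal ideals are polymatroidal \cite[Theorem 5.3]{CH}. Their
theorem is not used, see remark \ref{t4.1} (ii). The only facts used
without proof are the Poincar\'e lemma and the Taylor expansion of
holomorphic functions on a polydisc.

Section \ref{s2} derives base exchange from the matroid axioms.
Section \ref{s3} applies it to sums of bases. Section \ref{s4} contains
the proof of theorem \ref{t1.2}, followed by three remarks.

\section{Base exchange}\label{s2}

\begin{definition}\label{t2.1}
A {\it matroid} $(J,F)$ is given by a nonempty family $F$ of subsets of
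$J$, the {\it independent} sets, which is closed under taking subsets
and has this property: any two maximal independent subsets of a set
$E\subset J$ have equal size. The maximal independent subsets of $J$
are the {\it bases}, and their size $k$ is the {\it rank}.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{t2.2}
Let $I$ and $I'$ be bases and $b\in I'\setminus I$. Then there is an
$a\in I\setminus I'$ such that $(I\cup\{b\})\setminus\{a\}$ is a base.
\end{lemma}

{\bf Proof:}
The set $(I\cap I')\cup\{b\}\subset I'$ is independent. Extend it to a
maximal independent subset of $I\cup\{b\}$. Since $I$ is another such
subset, the extension has $k$ elements. So it is a base, and it omits
exactly one element $a$ of $I\cup\{b\}$. By construction
$a\in I\setminus I'$.
\hfill$\Box$

\section{Chains of index systems}\label{s3}

\noindent
Fix $m\in\Z_{>0}$ and a matroid $(J,F)$ of rank $k$.

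\begin{notations}\label{t3.1}
As in \cite{HV2}, a {\it system} is a multi-index $T\in\Z_{\geq0}^J$.
Systems are added and compared componentwise. The indicator function of
$I\subset J$ is denoted by $[I]$, and $[i]:=[\{i\}]$. Put
\[
\BB:=\{[I_1]+\dots+[I_m]\mid I_1,\dots,I_m\text{ are bases}\}.
\]
This set is finite, and the entries of each of its elements add up to
$mk$. Given a system $T$, call $A,A'\in\BB$ {\it $T$-adjacent} if
\[
A+[b]=A'+[a]\leq T\qquad\text{for some }a,b\in J.
\]
\end{notations}

\begin{lemma}\label{t3.2}
Let $T$ be a system, and let $A,B\in\BB$ satisfy $A\leq T$ and
$B\leq T$. Then there is a chain $A=A_0,A_1,\dots,A_r=B$ in $\BB$, with
$r\geq0$, whose consecutive members are $T$-adjacent.
\end{lemma}

{\bf Proof:}
Write $A=\sum_j[I_j]$ and $B=\sum_j[I'_j]$ with bases $I_j,I'_j$. We
use induction on $d:=\sum_j|I'_j\setminus I_j|$. If $A=B$, in
particular if $d=0$, take $r=0$.

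Otherwise there is a $b\in J$ with $A(b)<B(b)$, because $A$ and $B$
have the same sum of entries. Then $A+[b]\leq T$, and
$b\in I'_j\setminus I_j$ for some $j$. By lemma \ref{t2.2} we can
replace $I_j$ by a base $(I_j\cup\{b\})\setminus\{a\}$ with
$a\in I_j\setminus I'_j$. This lowers $d$ by one and turns $A$ into
$A_1:=A+[b]-[a]\in\BB$. The system $A_1$ is $T$-adjacent to $A$ and
satisfies $A_1\leq T$. Apply the induction hypothesis to $A_1$ and $B$.
\hfill$\Box$

\section{Potentials of the first and second kind}\label{s4}

\noindent
For a system $T$ write $\paa_T=\prod_i\paa_i^{T(i)}$,
$C_T=\prod_iC_i^{T(i)}$, $z^T=\prod_iz_i^{T(i)}$ and
$T!=\prod_iT(i)!$.

\medskip
{\bf Proof of theorem \ref{t1.2}:}
Put $f_T:=S(C_T\zeta,\zeta,\dots,\zeta)$. Consider
$B=[I_1]+\dots+[I_m]\in\BB$ and the flat sections $s_j:=C_{I_j}\zeta$.
Since the $C_i$ commute, \eqref{1.2} gives
\begin{equation}\label{4.1}
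f_B=S(s_1,\dots,s_m),\qquad f_{B+[i]}=S(C_is_1,s_2,\dots,s_m).
\end{equation}
So the equations \eqref{1.3} and \eqref{1.4} read
\begin{equation}\label{4.2}
\paa_BQ=f_B,\qquad \paa_i\paa_BL=f_{B+[i]}
\qquad(B\in\BB,\ i\in J).
\end{equation}
As $S$ and the $s_j$ are flat, $f_B$ is constant on $D$. The monomials
$z^B$ all have degree $mk$. Hence $Q:=\sum_{B\in\BB}f_B\,z^B/B!$ is a
potential of the first kind. The function $L$ is built in three steps.

\medskip
{\bf First step: one integration.}
Flatness and \eqref{4.1} also give
\begin{equation}\label{4.3}
\paa_lf_{B+[i]}=S\bigl(\nnn^K_{\paa_l}(C_i)s_1,s_2,\dots,s_m\bigr),
\end{equation}
which is symmetric in $i$ and $l$ by \eqref{1.1}. By the Poincar\'e
lemma we can choose for each $B\in\BB$ a holomorphic function $g_B$ on
$D$ with
\begin{equation}\label{4.4}
\paa_ig_B=f_{B+[i]}\qquad\text{for all }i\in J.
\end{equation}
By \eqref{4.2} it suffices to find $L$ with $\paa_BL=g_B$ for all
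$B\in\BB$.

\medskip
{\bf Second step: the coefficients.}
Let $T$ be a system. If $A,A'\in\BB$ are $T$-adjacent, say
$W:=A+[b]=A'+[a]\leq T$, then by \eqref{4.4}
\[
\paa_{T-A}\,g_A=\paa_{T-W}f_W=\paa_{T-A'}\,g_{A'}.
\]
By lemma \ref{t3.2}, the function $\paa_{T-B}\,g_B$ is therefore the
same for all $B\in\BB$ with $B\leq T$. Let $c_T$ be its value at the
center $x$ of $D$, and let $c_T:=0$ if there is no such $B$. Then
\begin{equation}\label{4.5}
c_{B+U}=(\paa_Ug_B)(x)
\qquad\text{for all }B\in\BB\text{ and all systems }U.
\end{equation}

\medskip
{\bf Third step: the series.}
Define
\[
L:=\sum_T\frac{c_T}{T!}\,(z-x)^T.
\]
Each $T$ with $c_T\neq0$ has the form $B+U$ with $B\in\BB$, and
$(B+U)!\geq U!$. So for $z\in D$, \eqref{4.5} gives
\[
\sum_T\frac{|c_T|}{T!}\,|(z-x)^T|
\leq\sum_{B\in\BB}|(z-x)^B|\sum_U\frac{|(\paa_Ug_B)(x)|}{U!}\,|(z-x)^U|.
\]
The right side is finite, since $\BB$ is finite and the Taylor series
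of each $g_B$ converges absolutely on $D$. Thus $L$ is holomorphic on
$D$. By \eqref{4.5}, the functions $\paa_BL$ and $g_B$ have the same
Taylor series at $x$, so they are equal.
\hfill$\Box$

\begin{remarks}\label{t4.1}
(i) Lemma \ref{t3.2} also yields \cite[Theorem 3.3]{HV2}, the result
for which matroid partition was used there. It concerns the systems
$B+[i]\leq T$ with $B\in\BB$ and $i\in J$. Two of them are locally
related if they can be written with the same $B$, and the claim is that
any two, $A+[i]$ and $B+[l]$, are joined by a sequence of local
relations. Take a chain from $A$ to $B$ as in lemma \ref{t3.2}, with
$A_t+[b_t]=A_{t+1}+[a_t]\leq T$. Then
\[
A+[i],\quad A_0+[b_0],\quad\dots,\quad A_{r-1}+[b_{r-1}],\quad B+[l]
\]
is such a sequence.

\medskip
(ii) The statement of lemma \ref{t3.2} is known in commutative algebra.
By a criterion in \cite{BHZ}, it means that the first syzygies of the
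ideal $(z^B\mid B\in\BB)$ are generated by linear ones. It follows from
\cite[Theorem 5.3]{CH}, which implies that $\BB$ itself has an exchange
property: if $A,B\in\BB$ and $A(a)>B(a)$, then $A+[b]-[a]\in\BB$ for
some $b$ with $A(b)<B(b)$. That property controls both $a$ and $b$, and
its proof in \cite{CH} follows an alternating sequence of exchanges. In
lemma \ref{t3.2} the inequality $A(a)>B(a)$ is not needed, since
removing an element cannot violate the bound $T$. This is why one
exchange per step is enough.

\medskip
(iii) Some exchange property is indispensable: the bases cannot be
replaced by an arbitrary family of $k$-element sets. Take the two sets
$\{1,2\}$ and $\{3,4\}$, the trivial line bundle on $M=(\C^*)^4$ with
the trivial connection, and
\[
\Phi=\frac{z_1z_2}{z_3}-z_4,\quad C_i=\paa_i\Phi,\quad
\zeta=\frac{z_3^2}{z_1z_2},\quad S(s_1,\dots,s_m)=s_1\cdots s_m.
\]
Then $S$ is flat, \eqref{1.1} and \eqref{1.2} hold, and
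$C_1C_2\zeta=C_3C_4\zeta=1$ is flat. If $L$ solved \eqref{1.4} on some
open set, then $G:=(\paa_1\paa_2)^{m-1}L$ would satisfy
$\paa_3\paa_1\paa_2G=\paa_3\Phi$ and $\paa_1\paa_3\paa_4G=\paa_1\Phi$.
So $\paa_1\paa_2\paa_3\paa_4G$ would be equal both to
$\paa_4\paa_3\Phi=0$ and to $\paa_2\paa_1\Phi=1/z_3$.
\end{remarks}

\end{document}
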